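\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\FN}[1]{\|#1\|_F}
\newcommand{\SN}[1]{\|#1\|_2}

\title{\bf Sharp Bounds for Rank-Constrained\\ Column-Based Matrix Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well a matrix $A$ can be approximated by a matrix of rank $k$
that lies in the span of $r\ge k$ columns of $A$. Let $A_k$ be the best
unconstrained rank-$k$ approximation.

{\bf 1. Frobenius norm.} A deterministic algorithm achieves squared error
$(1+\frac{k}{r-k+1})\FN{A-A_k}^2$. Hence $\lceil k/\varepsilon\rceil+k-1$
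columns give a factor $1+\varepsilon$, where the previous bound was
$(2+o(1))k/\varepsilon$ columns. The cost is that of one SVD, up to a factor
of at most $O(\log^2 2k)$.

{\bf 2. Spectral norm.} A deterministic algorithm achieves squared error
$\SN{A-A_k}^2+\FN{A-A_k}^2/(\sqrt{r+1}-\sqrt k)^2$.

{\bf 3. Lower bounds.} In both bounds the excess over the SVD error is
optimal, including the leading constant, as $r-k\to\infty$, uniformly in $k$.
The Frobenius bound is exactly optimal if and only if $k=1$ or $r=k$.
\end{abstract}

\section{INTRODUCTION}

A low-rank approximation built from actual columns of a matrix is easier to
interpret than one built from singular vectors. To make it accurate one selects
more than $k$ columns, and must then bring the rank back down to $k$. This
raises the following question.
\begin{center}
{\bf How many columns are needed for their span to contain a rank-$k$ matrix\\
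that is almost as good as the truncated SVD?}
\end{center}
Boutsidis~\cite{Bou11} and Boutsidis, Drineas, and Magdon-Ismail~\cite{BDM14}
answered it up to constant factors. We find the constants.

\subsection{Structure}
Section~\ref{sec:prelim} collects standard facts and Section~\ref{sec:prior}
reviews earlier work. Section~\ref{sec:main} states the algorithms and theorems
and then proves them. Section~\ref{sec:future} lists what remains open. Three
lemmas are proved in the Appendix.

\subsection{Low-rank Column-based Matrix Approximation}

\paragraph{Problem Setup.}
Throughout, $A\in\R^{m\times n}$ has rank $\rho$, the target rank satisfies
$1\le k<\rho$, and $r\ge k$. The matrix $C$ consists of at most $r$ columns of
$A$. For $\xi=2,F$, let $\Pi^\xi_{C,k}(A)$ be a matrix closest to $A$ in the
$\xi$-norm among those of rank at most $k$ with columns in the span of $C$. Then
\[
\|A-CC^+A\|_\xi\le\|A-\Pi^\xi_{C,k}(A)\|_\xi .
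\]
We prove upper bounds for the larger quantity and lower bounds for the smaller
one, so all of these bounds apply to both. We write
\[
s=r-k,\qquad \Delta=\sqrt{r+1}-\sqrt k .
\]

\paragraph{Prior Work.}
For the squared Frobenius error of $\Pi^F_{C,k}(A)$, the thesis~\cite{Bou11}
obtains the factor $1+6k/(r-4k)$ in expectation when $r>10k$. This was refined
in~\cite{BDM14} to a factor $1+\varepsilon$ with $(2+o(1))k/\varepsilon$
columns, twice the lower bound of~\cite{DV06}. Guruswami and Sinop~\cite{GS12}
obtain the factor $1+k/(r-k+1)$, but for $CC^+A$, whose rank can be $r$. The
last chapter of~\cite{Bou11} asks whether their bound holds for
$\Pi^F_{C,k}(A)$, and whether it can be reached in SVD time.

\paragraph{Results.}
{\bf 1.} For all $r\ge k$, Theorem~\ref{thm:F} deterministically achieves
\[
\FN{A-\Pi^F_{C,k}(A)}^2\le\Big(1+\frac{k}{r-k+1}\Big)\FN{A-A_k}^2 .
\]
It needs the top $k$ right singular vectors and $O(mnr+nrk\log^2 2k)$ further
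operations. This settles the first question. It settles the second when
$k\log^2 2k=O(m)$, and up to a factor $O(\log^2 2k)$ in general.

{\bf 2.} For all $r\ge k$, Theorem~\ref{thm:S} deterministically achieves
\[
\SN{A-\Pi^2_{C,k}(A)}^2\le\SN{A-A_k}^2+\frac{\FN{A-A_k}^2}{(\sqrt{r+1}-\sqrt k)^2}.
\]

{\bf 3.} Theorem~\ref{thm:L} shows that neither $k/(s+1)$ nor $1/\Delta^2$ can
be reduced by a factor $1-\epsilon$ once $s$ exceeds a constant that depends
only on $\epsilon$. For example, with $r=2k$ the optimal squared Frobenius
factor tends to $2$ as $k\to\infty$, whereas the lower bound $1+k/r$
of~\cite{GS12} gives $3/2$.

{\bf 4.} One might then conjecture that $1+k/(r-k+1)$ is the exact worst-case
factor for all $k$ and $r$. Theorem~\ref{thm:E} shows that this holds precisely
when $k=1$ or $r=k$.

\subsection{Algorithms and General Methodology}

The algorithms of~\cite{Bou11} start from a matrix $Z$ of $k$ approximate right
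singular vectors, and so do ours. We approximate $A$ by $CC^+AZZ\T$, which has
rank at most $k$ by construction. It remains to choose columns whose span
nearly contains $AZ$. For the Frobenius norm we use Gram--Schmidt with a greedy
pivot rule. The rule is guided by a potential that tracks the $k$ directions of
$Z$ exactly and represents the rest of $A$ by the single number
$\FN{A-AZZ\T}^2$.

{\bf Proof Techniques.} The potential is the error that volume sampling would
have if the rest of $A$ were spread evenly over infinitely many orthogonal
directions. This model is inaccurate, since pivoting couples the two parts of
$A$. The key point, Lemma~\ref{lem:step}, is that the coupling can only help.
For the lower bounds we use a Gaussian matrix. The relevant statistics of one
submatrix deviate with probability $e^{-\Omega(s^2)}$, and there are only
$e^{O(s)}$ submatrices, so no selection does much better than a random one.

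\subsection*{Bibliographic Note}
Ratios of elementary symmetric polynomials entered column selection through
volume sampling and its derandomization~\cite{DRVW06,DR10,GS12}, and our
potential is modeled on them. For $r=k$, deterministic selection from a given
$Z$ with the optimal factor is due to Osinsky~\cite{Osi25}; see~\cite{CK} for a
randomized version. With equal weights, our pivot rule is the greedy rule
studied in~\cite{ABF16}. Averaging over pivots by residual norm also underlies
the analysis in~\cite{CETW25}. Kozyrev and Osinsky~\cite{KO26} derandomize
volume sampling for matrices with orthonormal rows, which corresponds to equal
trailing singular values, and they use fast Cauchy multiplication as we do. The
passage from submatrices of orthonormal matrices to hard instances
(Lemma~\ref{lem:hard}) is, in another form, due to Osinsky~\cite{Osi23}.

\section{PRELIMINARIES}\label{sec:prelim}

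\paragraph{Basic Notation.}
$X^{(j)}$ is the $j$-th column of $X$, $X^+$ is its pseudo-inverse, and
$[n]=\{1,\dots,n\}$. The columns of $V_k$ are the top $k$ right singular vectors
of $A$. For a power series $f$, we write $f_\ell$ for the coefficient of
$x^\ell$, with $f_{-1}=0$. Running times count real arithmetic operations. As is
customary for the SVD, they ignore the dependence of eigenvalue computations on
the precision.

\paragraph{Matrix Pythagoras.}
If $XY\T=0$, then $(X+Y)(X+Y)\T=XX\T+YY\T$. Hence
$\FN{X+Y}^2=\FN X^2+\FN Y^2$ and $\SN{X+Y}^2\le\SN X^2+\SN Y^2$.

\paragraph{Reconstruction through a Factorization.}
Let $Z\in\R^{n\times k}$ satisfy $Z\T Z=I_k$, and set
\[
E=A-AZZ\T,\qquad \tau=\FN E^2,\qquad R=A-CC^+A .
\]
Since $k<\rho$, we have $\tau>0$. If $Z=V_k$, then $E=A-A_k$. From $EZ=0$ and
$A-CC^+AZZ\T=E+RZZ\T$ we get, for $\xi=2,F$,
\begin{equation}\label{eq:split}
\|A-\Pi^\xi_{C,k}(A)\|_\xi^2\le\|A-CC^+AZZ\T\|_\xi^2\le\|E\|_\xi^2+\|RZ\|_\xi^2 .
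\end{equation}

\paragraph{Newton's Inequalities.}
Let $f(x)=e^{ax}\prod_i(1+\lambda_ix)$, with $a\ge0$ and finitely many
$\lambda_i\ge0$. Then
\begin{equation}\label{eq:newton}
\ell f_\ell^2\ge(\ell+1)f_{\ell+1}f_{\ell-1}\qquad(\ell\ge1).
\end{equation}
For $a=0$ this is a weak form of Newton's inequalities. For $a>0$, replace
$e^{ax}$ by $(1+ax/N)^N$ and let $N\to\infty$.

\paragraph{Gaussian Matrices.}
We use three standard facts; see~\cite{BS10} for the first and~\cite{Ver18} for
the other two.
\begin{enumerate}
\item[(G1)] (Marchenko--Pastur.) Let $X\in\R^{r\times k}$ have independent
standard normal entries, with $r\to\infty$ and $k/r\to c\in(0,1)$. For bounded
continuous $\psi$, the expectation of $\frac1k\sum_i\psi(\sigma_i(X)/\sqrt r)$
tends to $\int\psi\,d\mu_c$. The probability measure $\mu_c$ has support
$[1-\sqrt c,1+\sqrt c]$, and $\int x^{-2}d\mu_c=1/(1-c)$.
\item[(G2)] A $b$-Lipschitz function of a standard normal vector deviates from
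its mean by more than $\delta$ with probability at most $2e^{-\delta^2/(2b^2)}$.
\item[(G3)] (Bernstein.) If $\zeta_1,\dots,\zeta_N$ are independent standard
normals and $|a_i|\le b$, then $|\frac1N\sum_i a_i(\zeta_i^2-1)|>\delta$ with
probability at most $2e^{-c'N}$, where $c'>0$ depends only on $b$ and $\delta$.
\end{enumerate}

\section{BACKGROUND AND RELATED WORK}\label{sec:prior}

\subsection{Deterministic Sampling with a One-Sided Barrier}

\begin{lemma}[See Appendix for the proof]\label{lem:barrier}
Let $B$ have $n$ columns and rank $d$. Given the SVD of $B$, one can
deterministically select, in $O(rnd^2)$ time, a submatrix $\tilde B$ of at most
$r$ columns such that
\[
\SN{B-\tilde B\tilde B^+B}^2\le\FN B^2/(r+1).
\]
We write $\mathit{BarrierSelect}(B,r)$ for the set of selected indices.
\end{lemma}

We claim no novelty for this inequality. It follows from the interlacing theorem
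of Cai, Xu, and Xu~\cite{CXX23} and the usual barrier estimate for the roots of
a derivative. The Appendix gives a direct argument in the style of Spielman and
Srivastava~\cite{SS12}.

\subsection{Prior Work: Low-rank Column-based Approximation}

\paragraph{The Frobenius norm case ($\xi=F$).}
Table~\ref{tab:F} lists the best bounds known to us. For $CC^+A$, randomly
pivoted Cholesky was recently shown to need only
$O(k/\varepsilon+k\sqrt{\log k})$ columns~\cite{Epp26}. The known lower bounds
are $k+1$ for $r=k$~\cite{DRVW06} and $1+k/r-o(1)$ in
general~\cite{DV06,GS12,BDM14}; further ones appear in~\cite{Osi23}. The excess
$k/r$ is asymptotic to $k/(r-k+1)$ only when $k=1$ or $r/k\to\infty$.

\begin{table}[ht]
\centering
\begin{tabular}{l|l|l|l|l}
Reference & Columns & Squared factor & Rank & Method\\ \hline
\cite{DR10,Osi25} & $r=k$ & $k+1$ & $k$ & deterministic\\
\cite{Bou11} & $r>10k$ & $1+6k/(r-4k)$ & $k$ & randomized\\
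\cite{BDM14} & $r/k\to\infty$ & $1+(2+o(1))k/r$ & $k$ & randomized\\
\cite{GS12} & $r\ge k$ & $1+k/(r-k+1)$ & $r$ & deterministic\\
Theorem~\ref{thm:F} & $r\ge k$ & $1+k/(r-k+1)$ & $k$ & deterministic
\end{tabular}
\caption{Upper bounds relative to $\FN{A-A_k}^2$.}\label{tab:F}
\end{table}

\paragraph{The spectral norm case ($\xi=2$).}
For $r>k$, the deterministic bound of~\cite{Bou11,BDM14} is
\begin{equation}\label{eq:old}
\SN{A-\Pi^2_{C,k}(A)}\le
\Big(1+\frac{\sqrt r+\sqrt{\rho-k}}{\sqrt r-\sqrt k}\Big)\SN{A-A_k},
\end{equation}
and the accompanying lower bound on the factor is $\sqrt{n/r}$. Bounds for
submatrices of orthonormal matrices~\cite{XX19,KO25} give factors with a finer
dependence on $n$, but do not use the decay of the singular values. Guarantees
that mix the two norms, with unspecified constants, follow from~\cite{CNW16}.

\section{LOW-RANK COLUMN-BASED MATRIX APPROXIMATION}\label{sec:main}

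\subsection{Frobenius Norm Approximation ($r\ge k$, $\xi=F$)}

For a positive semidefinite $\Sigma\in\R^{k\times k}$ with eigenvalues
$\lambda_1,\dots,\lambda_k$, define
\begin{equation}\label{eq:pot}
g(x)=e^{\tau x}\det(I+x\Sigma),\qquad
h^{i}(x)=\frac{g(x)}{1+\lambda_ix},\qquad
\Phi_\ell(\Sigma)=\frac{(\ell+1)g_{\ell+1}}{g_\ell}.
\end{equation}
Here $i$ is an index, and $g_\ell,h^i_\ell>0$ for all $\ell\ge0$. The potential
$\Phi_\ell$ estimates the final error when $\ell$ columns remain to be chosen.

\begin{framed}
\noindent{\bf Algorithm 1: Deterministic Frobenius norm reconstruction.}\\
{\bf Input:} $A$, a matrix $Z\in\R^{n\times k}$ with $Z\T Z=I_k$, and $r\ge k$.\\
{\bf Output:} at most $r$ columns of $A$.

\smallskip\noindent
Set $R=A$ and $\tau=\FN{A-AZZ\T}^2$. For $\ell=r,r-1,\dots,1$, stopping early if
$R=0$:
\begin{enumerate}
\item Replace $Z$ by $ZQ$, with $Q$ orthogonal, so that $\Sigma=Z\T R\T RZ$
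equals $\diag(\lambda_1,\dots,\lambda_k)$. Let $W=Z\T R\T R$.
\item Compute $\beta_i=\ell\,h^i_{\ell-1}-\Phi_\ell(\Sigma)\,h^i_{\ell-2}$ for
$i=1,\dots,k$.
\item Among the $j$ with $R^{(j)}\ne0$, select one that maximizes
$\sum_i\beta_iW_{ij}^2/\SN{R^{(j)}}^2$.
\item With $q=R^{(j)}/\SN{R^{(j)}}$, replace $R$ by $R-qq\T R$.
\end{enumerate}
\end{framed}

\begin{theorem}[Deterministic relative-error reconstruction]\label{thm:F}
Algorithm~1 runs in $O(mnr+nrk\log^2 2k)$ time and selects $C$ such that
\[
\FN{A-\Pi^F_{C,k}(A)}^2\le\FN{A-CC^+AZZ\T}^2
\le\Big(1+\frac{k}{r-k+1}\Big)\FN{A-AZZ\T}^2 .
\]
For $Z=V_k$, the last norm is $\FN{A-A_k}$.
\end{theorem}

\paragraph{Note on Running Times.}
With ordinary matrix products in Step~1, the time is $O(mnr+nrk^2)$. The loop
runs at most $\rho\le\min\{m,n\}$ times. The bound in the theorem is therefore
within the SVD cost $O(mn\min\{m,n\})$ when $k\log^2 2k=O(m)$. The SVD can also
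be avoided. For $k\ge2$ and $0<\delta<1$, the randomized factorization
of~\cite{Bou11} finds $Z$ in $O(mnk/\delta)$ time with
$\mathbf E\,\FN E^2\le(1+\delta)\FN{A-A_k}^2$.

\subsection{Spectral Norm Approximation ($r\ge k$, $\xi=2$)}

\begin{framed}
\noindent{\bf Algorithm 2: Deterministic spectral norm reconstruction.}\\
{\bf Input:} $A$, a matrix $Z\in\R^{n\times k}$ with $Z\T Z=I_k$, and $r\ge k$.\\
{\bf Output:} at most $r$ columns of $A$.
\begin{enumerate}
\item Let $E=A-AZZ\T$, $\theta=\FN E^2/(\Delta\sqrt k)$, and
$B=\begin{pmatrix}\sqrt\theta\,Z\T\\ E\end{pmatrix}$.
\item Return the columns of $A$ indexed by $\mathit{BarrierSelect}(B,r)$.
\end{enumerate}
\end{framed}

\begin{theorem}[Deterministic spectral norm reconstruction]\label{thm:S}
Algorithm~2 runs in $O(mn\min\{m,n\}+rn\rho^2)$ time and selects $C$ such that
\[
\SN{A-CC^+A}\le\frac{\FN E}{\Delta}
\qquad\text{and}\qquad
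\SN{A-\Pi^2_{C,k}(A)}^2\le\SN E^2+\frac{\FN E^2}{\Delta^2}.
\]
\end{theorem}

For $Z=V_k$ the factor is at most $\sqrt{1+(\rho-k)/\Delta^2}$, which is smaller
than the one in~\eqref{eq:old}. Moreover, $\rho-k$ may be replaced by
$\FN{A-A_k}^2/\SN{A-A_k}^2$.

\subsection{Lower Bounds ($\xi=2,F$)}

\begin{theorem}[Matching lower bounds]\label{thm:L}
For every $0<\epsilon<1$ there is an $s_0$ with the following property. For all
$k\ge1$ and $r\ge k+s_0$, there is a matrix $A$ of rank greater than $r$ such
that every $C$ consisting of at most $r$ of its columns satisfies
\begin{align*}
\FN{A-CC^+A}^2&\ge\Big(1+(1-\epsilon)\frac{k}{r-k+1}\Big)\FN{A-A_k}^2,\\
\SN{A-CC^+A}^2&\ge\SN{A-A_k}^2+(1-\epsilon)\frac{\FN{A-A_k}^2}{\Delta^2}.
\end{align*}
\end{theorem}

Take $\epsilon=1/2$, and for $r<k+s_0$ use the matrix built for $k+s_0$ columns.
This shows that both excess terms are optimal up to an absolute constant for
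every $r\ge k$. Theorems~\ref{thm:F} and~\ref{thm:L} also answer the opening
question.

\begin{corollary}
The least $r$ for which every $A$ has $r$ columns with
$\FN{A-\Pi^F_{C,k}(A)}^2\le(1+\varepsilon)\FN{A-A_k}^2$ is at most
$\lceil k/\varepsilon\rceil+k-1$. It equals $k+(1+o(1))k/\varepsilon$ as
$k/\varepsilon\to\infty$.
\end{corollary}

Finally, define the exact worst-case excess, over matrices of all sizes, by
\[
\eta(k,r)=\sup_A\,\min_C\frac{\FN{A-\Pi^F_{C,k}(A)}^2}{\FN{A-A_k}^2}-1 .
\]

\begin{theorem}[The cases of equality]\label{thm:E}
If $k=1$ or $r=k$, then $\eta(k,r)=k/(r-k+1)$. If $r>k\ge2$, then
$\eta(k,r)<k/(r-k+1)$.
\end{theorem}

\subsection*{Proofs}

\subsubsection*{Proof of Theorem~\ref{thm:F}}

\begin{lemma}\label{lem:step}
Let $\Sigma$ and $\Sigma'$ be the values of $Z\T R\T RZ$ before and after Step~4
of iteration $\ell$. Then $\Phi_{\ell-1}(\Sigma')\le\Phi_\ell(\Sigma)$.
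\end{lemma}

\begin{proof}
Let $\phi=\Phi_\ell(\Sigma)$, and define a linear functional on power series by
$\Lambda(f)=\ell f_\ell-\phi f_{\ell-1}$. We must show that
$\Lambda\big(e^{\tau x}\det(I+x\Sigma')\big)\le0$. We first claim that
\begin{equation}\label{eq:signs}
\Lambda(dg/dx)=0,\qquad \Lambda(g)\ge0,\qquad \Lambda(xh^i)=\beta_i\ge0 .
\end{equation}
The first relation is the definition of $\phi$. The second says
$\phi\le\ell g_\ell/g_{\ell-1}$, which is~\eqref{eq:newton}. For the third, write
$h=h^i$. Since $g=(1+\lambda_ix)h$, inequality~\eqref{eq:newton} for $h$ gives
\[
h_{\ell-1}g_{\ell-1}-g_\ell h_{\ell-2}=h_{\ell-1}^2-h_\ell h_{\ell-2}\ge0 .
\]
Hence $\phi h_{\ell-2}\le\ell g_\ell h_{\ell-2}/g_{\ell-1}\le\ell h_{\ell-1}$,
as claimed.

Next let $d_j=\SN{R^{(j)}}^2$. If $C$ holds the columns chosen so far, then
$R(I-ZZ\T)=(I-CC^+)E$. Also
$WW\T=Z\T(R\T R)^2Z\succeq Z\T R\T R\,ZZ\T R\T RZ=\Sigma^2$. Therefore
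\begin{equation}\label{eq:sums}
\sum_j d_j\le\tau+\sum_i\lambda_i
\qquad\text{and}\qquad
\sum_jW_{ij}^2\ge\lambda_i^2\quad(i=1,\dots,k).
\end{equation}

Pivoting on a column $j$ with $d_j>0$ turns $\Sigma$ into
$\Sigma_j=\Sigma-W^{(j)}(W^{(j)})\T/d_j$. By the matrix determinant lemma,
\[
d_j\,e^{\tau x}\det(I+x\Sigma_j)=d_j\,g-\sum_iW_{ij}^2\,xh^i .
\]
The value of $\Lambda$ on this series is
$a_j=d_j\Lambda(g)-\sum_i\beta_iW_{ij}^2$. If $d_j=0$, then $W^{(j)}=0$ and the
same formula gives $a_j=0$. By \eqref{eq:signs} and~\eqref{eq:sums},
\[
\sum_ja_j\le\Lambda\Big(\tau g+\sum_i(\lambda_ig-\lambda_i^2xh^i)\Big)
=\Lambda\Big(\tau g+\sum_i\lambda_ih^i\Big)=\Lambda(dg/dx)=0 .
\]
Since $R\ne0$, some $j$ has $d_j>0$ and $a_j\le0$. Step~3 minimizes $a_j/d_j$, so
the selected column has $a_j\le0$.
\end{proof}

\paragraph{The error.}
For any positive semidefinite $\Sigma$ we have
$x\,dg/dx=\tau xg+kg-\sum_ih^i$. Comparing coefficients of $x^{r+1}$ gives
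$(r+1-k)g_{r+1}\le\tau g_r$, that is,
\[
\Phi_r(\Sigma)\le\frac{r+1}{r+1-k}\,\tau .
\]
At the other end, $\Phi_0(\Sigma)=\tau+\Tr\Sigma$. If all $r$ iterations are
executed, Lemma~\ref{lem:step} therefore shows that the final residual satisfies
$\tau+\FN{RZ}^2\le\frac{r+1}{r+1-k}\tau$. This also holds if the algorithm stops
with $R=0$. Now apply~\eqref{eq:split}.

\paragraph{The running time.}
Computing $\tau$, the first diagonalization, and the first $W$ takes $O(mnk)$
time. After that only $R$, $W$, and the $\lambda_i$ are needed. Step~4 changes
$R$ and $W$ by matrices of rank one, at cost $O(mn)$. In Step~2, the polynomial
$\prod_i(1+\lambda_ix)$ and its $k$ quotients by the linear factors cost $O(k^2)$
in total. Each required coefficient then costs $O(k)$, given a table of the
numbers $\tau^l/l!$.

In Step~1 we diagonalize a rank-one modification of a diagonal matrix and
replace $W$ by $Q\T W$. Done directly, this costs $O(nk^2)$. Alternatively, the
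new eigenvalues can be found in $O(k^2)$ time from the secular equation. After at
most $k$ deflating plane rotations, $Q$ is, up to permutations, the direct sum of
an identity matrix and a diagonally scaled Cauchy matrix~\cite{GE94}. A Cauchy
matrix of order at most $k$ can be applied to a vector in $O(k\log^2 2k)$
operations~\cite{Ger88}. Thus an iteration costs $O(mn+nk\log^2 2k)$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:S}}

By the choice of $\theta$,
\[
\kappa:=\frac{\FN B^2}{r+1}=\frac{\theta k+\tau}{r+1}=\frac{\tau}{\Delta\sqrt{r+1}},
\qquad 1-\frac\kappa\theta=\frac{\Delta}{\sqrt{r+1}} .
\]
Let $y\in\R^m$ be a unit vector orthogonal to the columns of $C$. Put
$u=Z\T A\T y$, and let $z\in\R^{k+m}$ consist of $u/\sqrt\theta$ followed by $y$.
Then $B\T z=Zu+E\T y=A\T y$. This vector vanishes on the selected indices, so $z$
is orthogonal to the selected columns of $B$. Lemma~\ref{lem:barrier} gives
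\[
\SN{A\T y}^2\le\kappa\SN z^2=\frac\kappa\theta\SN u^2+\kappa
\le\frac\kappa\theta\SN{A\T y}^2+\kappa .
\]
Hence $\SN{A\T y}^2\le\tau/\Delta^2$, which is the first claim. The second follows
from~\eqref{eq:split}. The running time follows from Lemma~\ref{lem:barrier},
since $B$ has fewer than $2m$ rows and rank less than $2\rho$. \qed

\subsubsection*{Proof of Theorem~\ref{thm:L}}

Fix $s$. Let $P$ be an orthogonal projector of order $n=k+t$ and rank $t>s$, and
let $p=t-s=n-r$. Write $P_T$ for the principal submatrix indexed by $T$, and set
\[
\mathrm{err}_F(P)=\min_{|T|=p}\Tr P_T^{-1},\qquad
\mathrm{err}_2(P)=\min_{|T|=p}\SN{P_T^{-1}},
\]
where a singular $P_T$ contributes $+\infty$.

\begin{lemma}[See Appendix for the proof]\label{lem:hard}
For $0<\delta<1$, the matrix $A=(P+\delta(I-P))^{-1/2}$ has $\SN{A-A_k}^2=1$ and
$\FN{A-A_k}^2=t$. As $\delta\to0$, the minimum of $\|A-CC^+A\|_\xi^2$ over all
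choices of at most $r$ columns tends to $\mathrm{err}_\xi(P)$.
\end{lemma}

Our projectors come from matrices $G\in\R^{n\times k}$ of rank $k$ through
$P=I-GG^+$. Let $S=[n]\setminus T$, and let $G_S$, $G_T$ be the corresponding sets
of rows. If $\rank G_S<k$, then a nonzero vector in the range of $G$ is supported
on $T$, so $P_T$ is singular. Otherwise the Woodbury identity gives
$P_T^{-1}=I+G_T(G_S\T G_S)^{-1}G_T\T$, and so
\begin{equation}\label{eq:wood}
\Tr P_T^{-1}=p+\FN{G_TG_S^+}^2,\qquad \SN{P_T^{-1}}=1+\SN{G_TG_S^+}^2 .
\end{equation}

\begin{lemma}[See Appendix for the proof]\label{lem:gauss}
Fix $M\ge1$ and $0<\epsilon<1$. For all sufficiently large $s$ and all integers
$k,p\in[s/M,Ms]$, the following holds with $r=k+s$ and $n=r+p$. There is a
$G\in\R^{n\times k}$ such that, for every $S\subset[n]$ of size $r$ with
complement $T$, we have $\rank G_S=k$ and
\[
\FN{G_TG_S^+}^2\ge(1-\epsilon)\frac{pk}{s},\qquad
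\SN{G_TG_S^+}^2\ge(1-\epsilon)\frac{p}{(\sqrt r-\sqrt k)^2}.
\]
\end{lemma}

Fix a large integer $L$, and let $s$ be large in terms of $L$. By
Lemma~\ref{lem:hard}, it suffices to find, for each $k$, a projector with
\begin{equation}\label{eq:goal}
\frac{\mathrm{err}_F(P)}{t}\ge1+\big(1-O(L^{-1/2})\big)\frac ks,\qquad
\mathrm{err}_2(P)\ge1+\big(1-O(L^{-1/2})\big)\frac{t}{(\sqrt r-\sqrt k)^2},
\end{equation}
where the implied constants are absolute. Indeed, $k/s>k/(s+1)$ and
$\sqrt r-\sqrt k<\Delta$. We distinguish three ranges of $k$.

\paragraph{The case $k\le s/L$.}
We use the block example of~\cite{GS12}. Let $G$ consist of $N>r$ stacked copies
of $I_k$, so that $n=Nk$. If $G_S$ has rank $k$, it contains $r_i\ge1$ copies of
the $i$-th row, with $\sum_ir_i=r$. The nonzero squared singular values of
$G_TG_S^+$ are $N/r_i-1$. Since $\sum_i1/r_i\ge k^2/r$, equation~\eqref{eq:wood}
gives
\begin{equation}\label{eq:block}
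\mathrm{err}_F(P)\ge n-r+\frac{nk}{r}-k,\qquad \mathrm{err}_2(P)\ge\frac nr .
\end{equation}
In this range $r\le(1+1/L)s$ and $(\sqrt r-\sqrt k)^2\ge(1-L^{-1/2})^2r$. Thus
\eqref{eq:goal} holds for large $N$.

\paragraph{The case $s/L<k\le L^5s$.}
Take $p=L^2s$, so that $t=(L^2+1)s$ and $p/t\ge1-L^{-2}$. Apply
Lemma~\ref{lem:gauss} with $M=L^5$ and accuracy $1/L$. Using \eqref{eq:wood} and
$L^{-2}\le k/(Ls)$, we obtain
\begin{equation}\label{eq:mid}
\frac{\mathrm{err}_F(P)}t\ge1+\Big(1-\frac3L\Big)\frac ks,\qquad
\mathrm{err}_2(P)\ge1+\Big(1-\frac2L\Big)\frac{t}{(\sqrt{k+s}-\sqrt k)^2}.
\end{equation}

\paragraph{The case $k>L^5s$.}
Let $P_0$ be the projector of the previous case for the target rank $k_0=L^3s$.
It has rank $t=(L^2+1)s$ and order $n_0=k_0+t\le(1+2/L)k_0$. Put
$q=\lfloor(k+t)/n_0\rfloor$, so that $qk_0\ge(1-O(1/L))k$. Let $P$ be
$P_0\otimes\frac1q\mathbf 1_q\mathbf 1_q\T$, padded with zero rows and columns to
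order $k+t$. This is again an orthogonal projector of rank $t$.

A principal submatrix of $P$ is singular if it uses a padded index or two copies
of one index. Otherwise it is $1/q$ times a principal submatrix of $P_0$. Hence
$\mathrm{err}_\xi(P)=q\cdot\mathrm{err}_\xi(P_0)$. For every $a>0$,
\[
\frac{4a}{s^2}\le\frac1{(\sqrt{a+s}-\sqrt a)^2}\le\frac{4(a+s)}{s^2}.
\]
The left inequality with $a=k_0$, together with \eqref{eq:mid}, gives
\[
\frac{\mathrm{err}_F(P)}t\ge\big(1-O(1/L)\big)\frac ks,\qquad
\mathrm{err}_2(P)\ge1+\big(1-O(1/L)\big)\frac{4kt}{s^2}.
\]
Now \eqref{eq:goal} follows from $s<k/L^5$ and the right inequality with $a=k$.
\qed

\subsubsection*{Proof of Theorem~\ref{thm:E}}

Let $\gamma=k/(s+1)$. Theorem~\ref{thm:F} gives $\eta(k,r)\le\gamma$. The two
cases of equality come from known examples~\cite{DV06,DRVW06}, through
Lemma~\ref{lem:hard}. For $k=1$, let $N\to\infty$ in~\eqref{eq:block}, which is
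valid for all $r\ge k$. For $r=k$, take $P=\mathbf 1\mathbf 1\T/(k+1)$ of order
$k+1$, for which $t=1$ and $\mathrm{err}_F(P)=k+1$.

Now let $k\ge2$ and $s\ge1$, and suppose that $\eta(k,r)=\gamma$. Choose a sequence
of matrices $A$, without zero columns and with $\FN{A-A_k}=1$, whose optimal
excesses $\gamma_A>0$ tend to $\gamma$. Note that $\gamma_A>0$ forces $\rank A>r$.
Let $Z=V_k$ and $K=E\T E$, so that $KZ=0$ and $\Tr K=1$. We show that, in the
limit, the columns of $E$ are orthogonal and all selections are equally good, and
that this is impossible.

\paragraph{Step 1: an inequality for each selection.}
For $J=(j_1,\dots,j_r)\in[n]^r$, with repetitions allowed, let $Z_J$ hold the
corresponding rows of $Z$, and let $K_J=(K_{j_aj_b})_{a,b}$. Write
\[
\det(K_J+xZ_JZ_J\T)=D_Jx^k+N_Jx^{k-1}+\cdots .
\]
The coefficients are nonnegative, since both matrices are positive semidefinite.
We claim that
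\begin{equation}\label{eq:ND}
N_J\ge\gamma_AD_J .
\end{equation}
We may assume $D_J>0$, so that $\rank Z_J=k$. For $\delta>0$, put $H=K_J+\delta I$,
$Y=Z_J\T H^{-1}Z_J$, and $X=H^{-1}Z_JY^{-1}$. Then $Z_J\T X=I$ and
$X\T HX=Y^{-1}$. Let $C$ and $E_J$ hold the columns $J$ of $A$ and $E$. Since
$C=AZZ_J\T+E_J$, we have $A-CXZ\T=E-E_JXZ\T$. Therefore
\[
\gamma_A\le\FN{E_JX}^2\le\Tr Y^{-1}.
\]
Because $\det(H+xZ_JZ_J\T)=\det H\cdot\det(I+xY)$, the number $\Tr Y^{-1}$ is the
coefficient of $x^{k-1}$ in this polynomial divided by that of $x^k$. Letting
$\delta\to0$ proves~\eqref{eq:ND}.

\paragraph{Step 2: $\FN K$ tends to zero.}
Let $e_l$ be the $l$-th elementary symmetric polynomial of the eigenvalues of $K$.
We have $e_s>0$ because $\rank K>s$. Since $KZ=0$, the principal $r\times r$ minors
of $K+xZZ\T$ sum to $\sum_l\binom klx^le_{r-l}$. Summing \eqref{eq:ND} over all
$r$-subsets thus gives $ke_{s+1}\ge\gamma_Ae_s$. By~\eqref{eq:newton} and $s\ge1$,
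\[
(s+1)e_{s+1}/e_s\le2e_2/e_1=1-\FN K^2 .
\]
Hence $\gamma_A\le\gamma(1-\FN K^2)$, and $\FN K\to0$ along the sequence.

\paragraph{Step 3: a limit measure.}
Let $z_j\T$ be the $j$-th row of $Z$, and let $\omega_j=\SN{z_j}^2+K_{jj}>0$. The
point $\pi_j=\omega_j^{-1/2}(z_j,\sqrt{K_{jj}})$ lies on the unit sphere of
$\R^k\times\R$, whose points we write as $(z,y)$. Let $\nu_A$ put mass $\omega_j$ at
$\pi_j$. It has total mass $k+1$, and
\begin{equation}\label{eq:iso}
\int zz\T d\nu_A=I_k,\qquad\int y^2\,d\nu_A=1 .
\end{equation}
Along a subsequence, $\nu_A$ converges weakly to a measure $\nu$, which also
satisfies~\eqref{eq:iso}.

For $r$ points $(u_a,y_a)$ on the sphere, consider the polynomial
\begin{equation}\label{eq:expand}
\det\Big(\diag(y_a^2)+x\,(u_a\T u_b)_{a,b}\Big)
=\sum_{I\subseteq[r]}x^{|I|}\det(u_a\T u_b)_{a,b\in I}\prod_{a\notin I}y_a^2 .
\end{equation}
Let $D$ and $N$ be its coefficients of $x^k$ and $x^{k-1}$, and let
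$\Psi=N-\gamma D$. This is a continuous function of the $r$ points.

Divide the $a$-th row and column of $K_J+xZ_JZ_J\T$ by $\sqrt{\omega_{j_a}}$. This
preserves~\eqref{eq:ND}. The result differs from the matrix in~\eqref{eq:expand} at
$(\pi_{j_1},\dots,\pi_{j_r})$ only by the off-diagonal terms $\hat K_{j_aj_b}$,
where $\hat K_{ij}=K_{ij}/\sqrt{\omega_i\omega_j}\in[-1,1]$. The coefficients are
polynomials in bounded quantities. So, for a constant $c_1$ depending only on $k$
and $r$,
\[
\Psi(\pi_{j_1},\dots,\pi_{j_r})\ge
-c_1\Big(|\gamma-\gamma_A|+\sum_{a\ne b}|\hat K_{j_aj_b}|\Big).
\]
By Cauchy--Schwarz, $\sum_{i,j}\omega_i\omega_j|\hat K_{ij}|\le(k+1)\FN K\to0$. The
integral of the negative part of $\Psi$ against $\nu_A^{\otimes r}$ therefore tends
to zero. It follows that $\Psi\ge0$ on $(\operatorname{supp}\nu)^r$.

\paragraph{Step 4: the contradiction.}
By~\eqref{eq:iso}, integrating out one vector from a Gram determinant of $l\le k$
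vectors gives $k-l+1$ times the Gram determinant of the others. Fix one point
$(z,y)$ in~\eqref{eq:expand}, and integrate the other $r-1$ points against $\nu$.
With $c_2=(k-1)!\binom{r-1}{k-1}$, we get
\[
\int D=c_2\big(sy^2+\SN z^2\big),\qquad
\int N=c_2\Big(ky^2+\frac{k-1}{s+1}\SN z^2\Big),\qquad
\int\Psi=c_2\,\frac{ky^2-\SN z^2}{s+1}.
\]
Integrating over $(z,y)$ as well gives $\int\Psi\,d\nu^{\otimes r}=0$. Hence $\Psi$
vanishes on $(\operatorname{supp}\nu)^r$. The last formula now shows that
$\SN z^2=ky^2$ on the support. As these points lie on the unit sphere, both $z$
and $y$ are nonzero there.

Finally, place one support point $(z,y)$ in $s+2$ of the $r$ positions, which is
possible because $k\ge2$. Integrate over the remaining $k-2$ positions. The vectors
span at most $k-1$ dimensions, so $D=0$, and
\[
\int\Psi=\int N=(s+2)\,(k-1)!\,\SN z^2\,y^{2s+2}>0 .
\]
This contradicts the vanishing of $\Psi$. \qed

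\section{FUTURE DIRECTIONS}\label{sec:future}

\paragraph{Frobenius Norm.}
For $k\ge2$ and bounded $r-k\ge1$, we know $\eta(k,r)$ only up to a constant
factor. The proof of Theorem~\ref{thm:E} gives no explicit gap. We also do not know
whether the factor $\log^2 2k$ can be removed from the running time, and we have
not analyzed rounding errors.

\paragraph{Spectral Norm.}
Theorem~\ref{thm:L} chooses $n$ as a function of $k$ and $r$. It does not determine
the best multiplicative factor for each prescribed $n$. For $r=k$, that problem is
tied to the conjecture of Goreinov, Tyrtyshnikov, and Zamarashkin~\cite{GTZ97},
which was recently proved for $k=2$~\cite{SP26}. Our results do not settle it.

\begin{thebibliography}{99}\small
\bibitem{ABF16} J.~Altschuler, A.~Bhaskara, G.~Fu, V.~Mirrokni, A.~Rostamizadeh,
and M.~Zadimoghaddam. Greedy column subset selection: new bounds and distributed
algorithms. \emph{ICML}, 2016.
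\bibitem{BS10} Z.~Bai and J.~W.~Silverstein. \emph{Spectral Analysis of Large
Dimensional Random Matrices}. Springer, 2nd edition, 2010.
\bibitem{Bou11} C.~Boutsidis. \emph{Topics in Matrix Sampling Algorithms}. PhD
thesis, Rensselaer Polytechnic Institute, 2011. arXiv:1105.0709.
\bibitem{BDM14} C.~Boutsidis, P.~Drineas, and M.~Magdon-Ismail. Near-optimal
column-based matrix reconstruction. \emph{SIAM J. Comput.}, 43(2):687--717, 2014.
\bibitem{CXX23} J.-F.~Cai, Z.~Xu, and Z.~Xu. Interlacing polynomial method for the
column subset selection problem. arXiv:2303.07984.
\bibitem{CETW25} Y.~Chen, E.~N.~Epperly, J.~A.~Tropp, and R.~J.~Webber. Randomly
pivoted Cholesky: practical approximation of a kernel matrix with few entry
evaluations. \emph{Comm. Pure Appl. Math.}, 2025.
\bibitem{CNW16} M.~B.~Cohen, J.~Nelson, and D.~P.~Woodruff. Optimal approximate
matrix product in terms of stable rank. \emph{ICALP}, 2016.
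\bibitem{CK} A.~Cortinovis and D.~Kressner. Adaptive randomized pivoting for column
subset selection, DEIM, and low-rank approximation. Preprint, 2024.
\bibitem{DR10} A.~Deshpande and L.~Rademacher. Efficient volume sampling for
row/column subset selection. \emph{FOCS}, 2010.
\bibitem{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala, and G.~Wang. Matrix
approximation and projective clustering via volume sampling. \emph{Theory of
Computing}, 2:225--247, 2006.
\bibitem{DV06} A.~Deshpande and S.~Vempala. Adaptive sampling and fast low-rank
matrix approximation. \emph{RANDOM}, 2006.
\bibitem{Epp26} E.~N.~W.~Epperly. A new analysis of the randomly pivoted Cholesky
algorithm. arXiv:2608.20633.
\bibitem{Ger88} A.~Gerasoulis. A fast algorithm for the multiplication of
generalized Hilbert matrices with vectors. \emph{Math. Comp.}, 50:179--188, 1988.
\bibitem{GTZ97} S.~A.~Goreinov, E.~E.~Tyrtyshnikov, and N.~L.~Zamarashkin. A theory
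of pseudoskeleton approximations. \emph{Linear Algebra Appl.}, 261:1--21, 1997.
\bibitem{GE94} M.~Gu and S.~C.~Eisenstat. A stable and efficient algorithm for the
rank-one modification of the symmetric eigenproblem. \emph{SIAM J. Matrix Anal.
Appl.}, 15(4):1266--1276, 1994.
\bibitem{GS12} V.~Guruswami and A.~K.~Sinop. Optimal column-based low-rank matrix
reconstruction. \emph{SODA}, 2012. arXiv:1104.1732.
\bibitem{KO25} I.~Kozyrev and A.~Osinsky. Subset selection for matrices in spectral
norm. arXiv:2507.20435.
\bibitem{KO26} I.~Kozyrev and A.~Osinsky. Subset selection for matrices by volume
sampling. arXiv:2610.08576.
\bibitem{Osi23} A.~I.~Osinsky. Lower bounds for column matrix approximations.
\emph{Comput. Math. Math. Phys.}, 63(11):2024--2037, 2023.
\bibitem{Osi25} A.~I.~Osinsky. Close to optimal column approximation using a single
SVD. \emph{Linear Algebra Appl.}, 2025.
\bibitem{SP26} R.~Sengupta and M.~Pautov. On the submatrices with the best-bounded
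inverses. arXiv:2604.05944.
\bibitem{SS12} D.~A.~Spielman and N.~Srivastava. An elementary proof of the
restricted invertibility theorem. \emph{Israel J. Math.}, 190:83--91, 2012.
\bibitem{Ver18} R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge
University Press, 2018.
\bibitem{XX19} J.~Xie and Z.~Xu. Subset selection for matrices with fixed blocks.
arXiv:1903.06350.
\end{thebibliography}

\appendix
\section{TECHNICAL PROOFS}

\subsection{Proof of Lemma~\ref{lem:barrier}}

If $r\ge d$, select a basis of the column space. Assume $r<d$. Let
$B=U\Sigma_BV\T$ be the thin SVD, let $v_j\T$ be the rows of $V$, and put
$H=\Sigma_B^{-2}$. For $S\subseteq[n]$, let $H_S$ be the compression of $H$ to
\[
\mathcal N_S=\{x\in\R^d:\ v_j\T x=0\text{ for all }j\in S\}.
\]
The vector $y=U\Sigma_B^{-1}x$ satisfies $B\T y=Vx$ and $\SN y^2=x\T Hx$. It is
orthogonal to the columns indexed by $S$ exactly when $x\in\mathcal N_S$. So the
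squared spectral error of these columns is $1/\lambda_{\min}(H_S)$.

Let $\varphi=\FN B^2=\Tr H^{-1}$. After $i$ selections, with $b=i/\varphi$, we
maintain
\[
\dim\mathcal N_S=d-i,\qquad H_S\succ bI,\qquad \Tr(H_S-bI)^{-1}\le\varphi .
\]
This holds for $i=0$. For $i=r$ it gives $\lambda_{\min}(H_S)\ge(r+1)/\varphi$,
which is the lemma.

Suppose it holds for some $i<r$, and let $a_l>0$ be the eigenvalues of
$(H_S-bI)^{-1}$. There are at least two, so each is less than $\varphi$. Hence
$H_S\succ b'I$ for $b'=b+1/\varphi$. The eigenvalues $q_l$ of $Q=(H_S-b'I)^{-1}$
satisfy $q_l=a_l+a_lq_l/\varphi$. Therefore
\begin{equation}\label{eq:cheb}
\sum_l q_l-\sum_l a_l\le\frac{\sum_l a_lq_l}{\sum_l a_l}
\le\frac{\sum_l q_l^2}{\sum_l q_l}.
\end{equation}
The second inequality holds because
$\sum_{l,l'}a_la_{l'}(q_l-q_{l'})(q_l/a_l-q_{l'}/a_{l'})\ge0$, as
$q_l/a_l=1+q_l/\varphi$.

Let $u_j$ be the projection of $v_j$ onto $\mathcal N_S$. If $u_j\ne0$, selecting
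$j$ compresses $H_S-b'I$ to $u_j^\perp$. The result is positive definite, and its
inverse is the restriction of $Q-Qu_ju_j\T Q/(u_j\T Qu_j)$ to $u_j^\perp$. The trace
of this inverse is $\Tr Q-u_j\T Q^2u_j/(u_j\T Qu_j)$. Since $\sum_ju_ju_j\T$ is the
identity on $\mathcal N_S$, the best $j$ gives a trace of at most
$\Tr Q-\Tr Q^2/\Tr Q$. By~\eqref{eq:cheb}, this is at most $\sum_la_l\le\varphi$.
Forming $Q$ and evaluating all candidates takes $O(nd^2)$ time. \qed

\subsection{Proof of Lemma~\ref{lem:hard}}

The matrix $A$ has $k$ singular values equal to $\delta^{-1/2}>1$ and $t$ equal to
$1$, which gives the first claim. Adding columns does not increase either error, so
let $C$ consist of exactly $r$ columns, and let $T$ index the other $p$. The matrix
$R\T R$ vanishes outside its $T\times T$ block. That block is a Schur complement of
$A\T A$, so it is the inverse of the $T\times T$ block of $(A\T A)^{-1}$, namely
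\[
\big(P_T+\delta(I-P_T)\big)^{-1}.
\]
As $\delta\to0$, its trace and norm tend to those of $P_T^{-1}$, or to $+\infty$ if
$P_T$ is singular. There are finitely many sets $T$, so the minima converge too.
\qed

\subsection{Proof of Lemma~\ref{lem:gauss}}

Suppose the lemma fails along a sequence of triples $(s,k,p)$ with $s\to\infty$.
Passing to a subsequence, we may assume $k/r\to c\in(0,1)$. Let $G$ have independent
standard normal entries. Almost surely every $G_S$ has rank $k$.

Fix $S$. Let $v_1,\dots,v_k$ be the right singular vectors of $G_S$, and put
\[
x_i=\sigma_i(G_S)/\sqrt r,\qquad y_i=\SN{G_Tv_i}^2/p .
\]
Conditionally on $G_S$, the $kp$ entries of the vectors $G_Tv_i$ are independent
standard normals. Moreover,
\begin{equation}\label{eq:xy}
\FN{G_TG_S^+}^2=\frac pr\sum_i\frac{y_i}{x_i^2},\qquad
\SN{G_TG_S^+}^2\ge\frac pr\max_i\frac{y_i}{x_i^2}.
\end{equation}
For a fixed bounded Lipschitz function $\psi$ on $[0,\infty)$, define
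\[
X_S=\frac1k\sum_i\psi(x_i),\qquad Y_S=\frac1k\sum_i\psi(x_i)\,y_i .
\]
The vector of singular values is a $1$-Lipschitz function of a matrix in the
Frobenius norm. So $X_S$ is an $O(1/\sqrt{kr})$-Lipschitz function of $G_S$. Fix
$\delta>0$. By (G1) and (G2), we have $|X_S-\int\psi\,d\mu_c|\le\delta$ except with
probability $e^{-\Omega(s^2)}$. By (G3), applied conditionally on $G_S$, we have
$|Y_S-X_S|\le\delta$ except with probability $e^{-\Omega(s^2)}$. There are at most
$2^n=e^{O(s)}$ sets $S$. Hence $X_S$ and $Y_S$ both converge to $\int\psi\,d\mu_c$ in
probability, uniformly in $S$. We use two test functions.

First take $\psi(x)=\min\{x^{-2},(1-\sqrt c)^{-2}\}$, whose integral is $1/(1-c)$.
Since $r(1-c)/s\to1$, equation~\eqref{eq:xy} gives, with probability tending to one
and for all $S$,
\[
\FN{G_TG_S^+}^2\ge\frac{pk}{r}\,Y_S\ge(1-\epsilon)\frac{pk}{s}.
\]

Next take $\psi(x)=\max\{0,a-x\}$ with $a=(1+\epsilon/4)(1-\sqrt c)$. Its integral is
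positive, so with probability tending to one, $X_S>0$ and $Y_S/X_S\ge1-\epsilon/4$
for all $S$. This ratio is a weighted average of the $y_i$ with $x_i<a$. Thus some
$i$ has $x_i<a$ and $y_i\ge1-\epsilon/4$. Since
$r(1-\sqrt c)^2/(\sqrt r-\sqrt k)^2\to1$, equation~\eqref{eq:xy} gives, for large
$s$,
\[
\SN{G_TG_S^+}^2\ge\frac{(1-\epsilon/4)\,p}{ra^2}
\ge(1-\epsilon)\frac{p}{(\sqrt r-\sqrt k)^2}.
\]
So a suitable $G$ exists for all large $s$ in the subsequence, a contradiction. \qed

\end{document}
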